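\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\tw}{\widetilde\omega}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Exceptional orders of averaged differences]{On the exceptional orders of averaged fractional differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all orders $\beta>0$ for which the norm of the averaged difference is equivalent to the classical modulus of smoothness in $L_p(\T)$, $1\le p\le\infty$. The exceptional orders form a locally finite set, and the number of them up to $b$ is asymptotic to $2^b/\sqrt{2\pi^3b}$. Schanuel's conjecture, whose proof has recently been announced, implies that they are all irrational. We also determine the order of the best constant in the equivalence and show that the two steps $h$ and $h/2$ together suffice for every $\beta$. Averaging with an exponential weight has no exceptional orders, while every compactly supported weight has infinitely many.
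\end{abstract}

\maketitle

\section{Introduction}

We work in the spaces $L_p(\T)$, $1\le p\le\infty$, where $\T=\R/2\pi\Z$ carries the normalized Lebesgue measure and $L_\infty(\T)$ stands for $C(\T)$. For $\beta>0$ and $h>0$, the fractional difference and the modulus of smoothness of $f\in L_p(\T)$ are
$$
\Delta_\delta^\beta f(x)=\sum_{\nu=0}^\infty(-1)^\nu\binom\beta\nu f(x+\nu\delta),\qquad
\omega_\beta(f,h)_p=\sup_{0<\delta<h}\|\Delta_\delta^\beta f\|_p .
$$
Trigub proposed to replace the supremum by a mean value taken inside the norm (see \cite[Ch.~8]{TB} and \cite{T}). This gives the linearized modulus
$$
\tw_\beta(f,h)_p=\bigg\|\frac1h\int_0^h\Delta_\delta^\beta f(\cdot)\dd\delta\bigg\|_p .
$$
The operator under the norm multiplies the $k$th Fourier coefficient of $f$ by $\psi_\beta(kh)$, where
$$
\psi_\beta(t)=\frac{z_\beta(t)}t,\qquad z_\beta(t)=\int_0^t(1-e^{\I\varphi})^\beta\dd\varphi,\qquad \psi_\beta(0)=0 .
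$$
Powers and logarithms have their principal values. Clearly $\tw_\beta\le\omega_\beta$, and the question is for which $\beta$ one has
\begin{equation}\label{equiv}
\tw_\beta(f,h)_p\asymp\omega_\beta(f,h)_p .
\end{equation}

Trigub proved \eqref{equiv} for $\beta\in\N$. He reduced it to the absence of nonzero real zeros of $\psi_\beta$ and excluded such zeros by Lindemann's theorem, see \cite[8.3.5]{TB} and \cite[2.2]{T}. The closest work to ours is that of Kolomoitsev \cite[Theorem~2.2]{K}. According to it, \eqref{equiv} holds for $0<\beta<\beta_0$, where $\beta_0\approx4.85$, and fails for $\beta_0$ and for some sequence of orders tending to infinity. These orders are obtained by following one point of intersection of the curve $z_\beta$ with the real axis and applying the intermediate value theorem. This leaves undecided the other non-integer orders $\beta>\beta_0$. In particular, it does not show that \eqref{equiv} holds for any of them. Several substitutes for $\tw_\beta$ are known for arbitrary fractional order: one can average the norm of the difference \cite{K,KT}, add a best approximation or average twice \cite{K}, or use integrals of differences of integer order \cite[2.5]{T}.

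The purpose of this paper is to settle the question for all $\beta>0$. We show that the pairs $(\beta,t)$ with $t>0$ and $\psi_\beta(t)=0$ are in a natural one-to-one correspondence with $\N^2$. The main point is that the map $(\beta,s)\mapsto z_\beta(s)$ has a positive Jacobian for all $\beta>0$ and $0<s<\pi$. We then count the exceptional orders, study their arithmetic nature, and find how the constant in \eqref{equiv} blows up near them. We also examine what happens when the averaging is changed.

Section~2 contains the statements. The lemmas are collected in Section~3, and the theorems are deduced from them in Section~4.

The letters $C$ and $c$ denote positive constants, which may change from line to line. The sign $\asymp$ denotes a two-sided estimate with constants independent of $f$ and $h$. We write $e_n(x)=e^{\I nx}$.

\section{Main results}

Let $j\in\N$ and $\beta>2j$. We shall see in Lemma~\ref{branches} that $\Im z_\beta$ has exactly one zero $s_j(\beta)$ in the interval
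\begin{equation}\label{interval}
\pi\Big(1-\frac{2j}\beta\Big)<s<\pi\Big(1-\frac{2j-1}\beta\Big),
\end{equation}
and that $R_j(\beta)=|z_\beta(s_j(\beta))|$ increases strictly and continuously from $0$ to $\infty$ on $(2j,\infty)$. Hence, for $j,m\in\N$, we can define $\beta_{j,m}$ and $t_{j,m}$ by
$$
R_j(\beta_{j,m})=2\pi m,\qquad t_{j,m}=2\pi m-(-1)^js_j(\beta_{j,m}).
$$
Put $\E=\{\beta_{j,m}:j,m\in\N\}$. Our principal result says that this is exactly the set of exceptional orders.

\begin{theorem}\label{th1}
Let $1\le p\le\infty$ and $\beta>0$.

$(i)$ If $\beta\notin\E$, then for all $f\in L_p(\T)$ and $h>0$
$$
\tw_\beta(f,h)_p\le\omega_\beta(f,h)_p\le C(\beta)\,\tw_\beta(f,h)_p .
$$

$(ii)$ For $n\in\Z\setminus\{0\}$, one has $\tw_\beta(e_n,h)_p=0$ if and only if $\beta=\beta_{j,m}$ and $|n|h=t_{j,m}$ for some $j,m\in\N$. In particular, \eqref{equiv} fails for each $\beta\in\E$.

$(iii)$ The numbers $\beta_{j,m}$ increase strictly in each index, and only finitely many pairs $(j,m)$ satisfy $\beta_{j,m}\le b$ for a given $b$. The only point of $\E$ in $(0,5]$ is $\beta_{1,1}\in(4,5)$.
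\end{theorem}

The orders constructed in \cite{K} belong to the family $j=1$, and $\beta_0=\beta_{1,1}$. The next theorem gives the size of the whole set.

\begin{theorem}\label{th2}
As $b\to\infty$,
$$
\#\big(\E\cap(0,b]\big)=\frac{2^b}{\sqrt{2\pi^3b}}\Big(1+O\Big(\frac1b\Big)\Big).
$$
For all but $O(b^22^{2b/3})$ of these orders, $\psi_\beta$ has exactly one positive zero.
\end{theorem}

Thus the $k$th exceptional order is $\log_2k+\frac12\log_2(2\pi^3\log_2k)+o(1)$.

It is natural to ask whether Trigub's theorem extends from integer to rational orders. Here the role of Lindemann's theorem is played by Schanuel's conjecture:

\smallskip
\noindent(S) \emph{If complex numbers $x_1,\dots,x_n$ are linearly independent over $\Q$, then the field $\Q(x_1,\dots,x_n,e^{x_1},\dots,e^{x_n})$ has transcendence degree at least $n$.}
\smallskip

A proof of (S), with a formalization in Lean, was announced by OpenAI on December 12, 2026 (see \cite[Remark~1]{L}). We have not checked that proof, and so we keep (S) as an explicit hypothesis. The other theorems do not depend on it.

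\begin{theorem}\label{th3}
Assume {\rm(S)}. Then all points of $\E$ are irrational, so that \eqref{equiv} holds for every rational $\beta>0$ and every $1\le p\le\infty$.
\end{theorem}

Now let $K_p(\beta,h)\in[1,\infty]$ be the best constant in the inequality $\omega_\beta(f,h)_p\le K\tw_\beta(f,h)_p$, $f\in L_p(\T)$, for a fixed step $h$. Put
$$
d(\beta,h)=\min\Big\{1,\ \min_{j,m\in\N}\big(|\beta-\beta_{j,m}|+\dist(t_{j,m},h\Z)\big)\Big\}.
$$

\begin{theorem}\label{th4}
Let $0<\beta\le b$, $1\le p\le\infty$, and $h>0$. Then, with the convention $1/0=\infty$,
$$
\frac{c(b)}{d(\beta,h)}\le K_p(\beta,h)\le\frac{C(b)}{d(\beta,h)} .
$$
\end{theorem}

In particular, on bounded sets of orders the best constant in Theorem~\ref{th1}~$(i)$ is comparable to $1+1/\dist(\beta,\E)$. If $\beta\in\E$, then $K_p(\beta,h)\ge c/h$, so the equivalence fails along every sequence of steps tending to zero.

One additional step removes all the exceptions. The resulting estimate is a strong converse inequality of type B in the sense of \cite{DI}, with an explicit ratio of steps that does not depend on $\beta$.

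\begin{theorem}\label{th5}
Let $0<\beta\le b$, $1\le p\le\infty$, $f\in L_p(\T)$, and $h>0$. Then
$$
c(b)\,\omega_\beta(f,h)_p\le\tw_\beta(f,h)_p+\tw_\beta(f,h/2)_p\le2\,\omega_\beta(f,h)_p .
$$
\end{theorem}

Finally, we keep a single step and change the averaging. By a weight we mean a nonnegative function $g$ on $(0,\infty)$ with integral $1$. Set
$$
\tw^{\,g}_\beta(f,h)_p=\bigg\|\int_0^\infty\Delta_{hu}^\beta f(\cdot)\,g(u)\dd u\bigg\|_p .
$$

\begin{theorem}\label{th6}
Let $1\le p\le\infty$.

$(i)$ If the weight $g$ vanishes outside a bounded interval, then there are arbitrarily large $\beta$ for which $\tw^{\,g}_\beta(e_n,t/n)_p=0$ with some $t=t(\beta)>0$ and all $n\in\N$.

$(ii)$ If $g(u)=e^{-u}$, then $\tw^{\,g}_\beta(f,h)_p\asymp\omega_\beta(f,h)_p$ for every $\beta>0$.
\end{theorem}

\begin{remark}
We do not know whether the numbers $\beta_{j,m}$ are pairwise distinct, or whether they are transcendental.
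\end{remark}

\section{Auxiliary results}

\subsection{Properties of the differences}
The multiplier of $\Delta_\delta^\beta$ is $(1-e^{\I k\delta})^\beta$. The series $\sum_\nu|\binom\beta\nu|$ converges locally uniformly in $\beta>0$, and its sum is at most $2^{\beta+1}$. We shall also use the standard inequality (see \cite{BDGS})
\begin{equation}\label{dil}
\omega_\beta(f,uh)_p\le C(\beta)(1+u)^\beta\omega_\beta(f,h)_p,\qquad u,h>0 .
\end{equation}

\subsection{Properties of the function $z_\beta$}
As was observed in \cite{K}, the binomial series gives
\begin{equation}\label{sym}
z_\beta(t+2\pi)=z_\beta(t)+2\pi,\qquad z_\beta(-t)=-\overline{z_\beta(t)},\qquad\Re z_\beta(\pi)=\pi .
\end{equation}
So it is enough to study $z_\beta(s)$ for $0<s<\pi$. Throughout this subsection,
$$
\alpha=\frac{\pi-s}2,\qquad w=1-e^{\I s}=2e^{-\I\alpha}\cos\alpha,\qquad\frac1w=\frac{1+\I\tan\alpha}2 .
$$
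We substitute $u=1-e^{\I\varphi}$ and deform the path, within the lower half-plane, to the segment $u=w\tau$, $0\le\tau\le1$. This gives
\begin{equation}\label{rep}
z_\beta(s)=\I\int_0^w\frac{u^\beta\dd u}{1-u}=w^\beta G,\qquad
G=\int_0^1\frac{2\tau^\beta\dd\tau}{\tan\alpha+\I(2\tau-1)} .
\end{equation}

The following lemma is the basis of the paper.

\begin{lemma}\label{spiral}
Let $\beta>0$ and $0<s<\pi$. Then $z_\beta(s)=e^{U+\I\Theta}$, where $U$ and $\Theta$ are smooth real functions of $(\beta,s)$ such that
\begin{gather}
\beta\alpha<-\Theta<\beta\alpha+\frac\pi2-\alpha,\label{arg}\\
\Theta_s>0,\qquad U_s>\Theta_s\tan\alpha,\label{mon}\\
U_\beta\Theta_s-U_s\Theta_\beta>0 .\label{jac}
\end{gather}
Here the subscripts of $U$ and $\Theta$ denote partial derivatives.
\end{lemma}

\begin{proof}
Consider the positive measure
$$
\dd\mu(\tau)=\frac{2\tau^\beta\dd\tau}{\tan^2\alpha+(2\tau-1)^2},\qquad0<\tau<1 .
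$$
Then $\Re G=\int\tan\alpha\dd\mu$ and $-\Im G=\int(2\tau-1)\dd\mu$. The last integral is positive, since $\tau^\beta>(1-\tau)^\beta$ for $\tau>1/2$. Therefore
\begin{equation}\label{G}
0<-\Im G<\Re G\,\cot\alpha ,
\end{equation}
that is, $\alpha-\pi/2<\arg G<0$. Define $L=U+\I\Theta=\beta\log w+\log G$. Then \eqref{arg} holds. Since $z_\beta'(s)=w^\beta$, we have $L_s=1/G=\overline G/|G|^2$, and \eqref{mon} follows from \eqref{G}.

Next, $L_\beta=G_1/G$, where
$$
G_1=\int_0^1\frac{2\tau^\beta\log(w\tau)\dd\tau}{\tan\alpha+\I(2\tau-1)} .
$$
The left-hand side of \eqref{jac} equals $\Im(\overline{L_\beta}L_s)=-|G|^{-2}\Im G_1$. Since $\log(w\tau)=\log(2\tau)+\log\cos\alpha-\I\alpha$,
$$
-\Im G_1=\int\big[(2\tau-1)\log(2\tau)+(2\tau-1)\log\cos\alpha+\alpha\tan\alpha\big]\dd\mu(\tau).
$$
The first term in the brackets is nonnegative. The sum of the other two is at least $\log\cos\alpha+\alpha\tan\alpha$. This function is positive, because it vanishes at $\alpha=0$ and has derivative $\alpha/\cos^2\alpha$. This proves \eqref{jac}.
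\end{proof}

\begin{lemma}\label{branches}
The function $\Im z_\beta$ has exactly one zero $s_j(\beta)$ in each interval \eqref{interval} with $1\le j<\beta/2$, and it has no other zeros in $(0,\pi)$. At $s_j(\beta)$ we have $\Theta=-j\pi$, and so $z_\beta(s_j(\beta))=(-1)^jR_j(\beta)$. The function $R_j$ is smooth, has a positive derivative, and maps $(2j,\infty)$ onto $(0,\infty)$. Moreover, $R_{j+1}(\beta)<R_j(\beta)$ for $\beta>2j+2$.
\end{lemma}

\begin{proof}
By \eqref{arg} and \eqref{mon}, as $s$ runs over $(0,\pi)$ the function $\Theta$ increases strictly from $-\beta\pi/2$ to a limit in $[-\pi/2,0]$. Hence $z_\beta$ is real exactly at the points $s_1>s_2>\dots$ where $\Theta=-j\pi$, $1\le j<\beta/2$. For $\alpha_j=(\pi-s_j)/2$, \eqref{arg} gives
\begin{equation}\label{aj}
(j-\tfrac12)\pi<\beta\alpha_j<j\pi ,
\end{equation}
which is \eqref{interval}. The inequality $R_{j+1}<R_j$ follows from $U_s>0$. By the implicit function theorem $s_j$ is smooth, and by \eqref{jac}
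$$
(\log R_j)'=U_\beta-U_s\Theta_\beta/\Theta_s>0 .
$$

For any fixed $s\in(0,\pi)$ we have $\Theta(2j,s)>-j\pi$, so $s_j(\beta)<s$ when $\beta$ is close to $2j$. Thus $s_j(\beta)\to0$ and $R_j(\beta)\le2^\beta s_j(\beta)\to0$ as $\beta\to2j$. If $\beta>4j$, then $s_j>\pi/2$. At $s=\pi/2$ we have $\Re G\ge1/(\beta+1)$, and therefore $R_j(\beta)>|z_\beta(\pi/2)|\ge2^{\beta/2}/(\beta+1)\to\infty$ as $\beta\to\infty$.
\end{proof}

\begin{lemma}\label{zeros}
The solutions of $z_\beta(t)=0$ with $\beta>0$ and $t>0$ are exactly the points $(\beta_{j,m},t_{j,m})$, $j,m\in\N$. At each of them the map $(\beta,t)\mapsto z_\beta(t)\in\mathbb C\cong\R^2$ has a nonzero Jacobian.
\end{lemma}

\begin{proof}
By \eqref{sym}, $\Re z_\beta(\pi k)=\pi k$ for $k\in\N$. So we may write $t=2\pi m\pm s$ with an integer $m\ge0$ and $0<s<\pi$. By \eqref{sym} again, $z_\beta(t)=0$ is equivalent to $z_\beta(s)=\mp2\pi m$. By Lemma~\ref{branches} this means that $m\ge1$, $s=s_j(\beta)$, and $R_j(\beta)=2\pi m$, where $j$ is odd for the upper sign and even for the lower one. The assertion about the Jacobian follows from \eqref{jac} and \eqref{sym}.
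\end{proof}

\begin{lemma}\label{double}
There are no $\beta>0$ and $t>0$ such that $z_\beta(t)=z_\beta(2t)=0$.
\end{lemma}

\begin{proof}
Suppose that $\beta=\beta_{j,m}=\beta_{k,n}$, $t=t_{j,m}$, and $2t=t_{k,n}$. Then $m$ and $n$ are the integers nearest to $t/2\pi$ and $t/\pi$. Hence $m\le n\le2m+1\le3m$. If $j$ is even, then $t<2\pi m$ and so $n\le2m$. The equality $k=j$ would give $n=m$ and $2t=t$. Since $R_k(\beta)\ge R_j(\beta)$, we conclude that $k<j$. Therefore
$$
s_j<s_k=\dist(2t,2\pi\Z)\le2\pi-2s_j .
$$
Thus $\alpha_j>\pi/6$, and $\beta<6j$ by \eqref{aj}.

For this fixed $\beta$, regard $U$ as a function of $\Theta$. By \eqref{mon} and \eqref{arg}, we have $\mathrm dU/\mathrm d\Theta>\alpha>(-\Theta-\pi/2)/(\beta-1)$. Consequently,
$$
\log\frac nm\ge\log\frac{R_{j-1}(\beta)}{R_j(\beta)}>\int_{(j-1)\pi}^{j\pi}\frac{y-\pi/2}{\beta-1}\dd y>\frac{\pi^2(j-1)}{6j-1}.
$$
For $j=2$ the right-hand side is $\pi^2/11>\log2$. For $j\ge3$ it is at least $2\pi^2/17>1.16>\log3$. In both cases this contradicts the bounds for $n$.
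\end{proof}

Next we describe the functions $R_j$ for large $\beta$. Put $x_j=(j-\frac12)\pi/\beta$. If $x_j>\pi/3$, then $s_j<\pi/3$ by \eqref{aj}, and so $R_j\le s_j<2\pi$. Thus
\begin{equation}\label{range}
R_j(\beta)\ge2\pi\quad\text{implies}\quad x_j\le\pi/3,\ \text{that is, }\ \beta\ge3j-\tfrac32 .
\end{equation}

\begin{lemma}\label{large}
There is an absolute constant $b_0$ with the following properties.

$(i)$ Uniformly in $j\in\N$ and $\beta\ge\max(b_0,3j-\frac32)$,
$$
R_j(\beta)=\frac{2^{\beta+1}}\beta\Big(e^{-\beta x_j^2/2}+O\big(\beta^{-1}e^{-\beta x_j^2/4}\big)\Big).
$$

$(ii)$ If $j<k$, then $R_k'/R_j'$ increases strictly for $\beta\ge\max(b_0,3k-\frac32)$.
\end{lemma}

\begin{proof}
Let $\e=1/\beta$. We substitute $\tau=e^{-\e y}$ in \eqref{rep} and turn the path of integration through the angle $\pi/4$. The poles $\e y=\log|w|+\I(2\pi l-\alpha)$, $l\in\Z$, lie outside the sector $0\le\arg y\le\pi/4$. We obtain
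$$
G=-\I\e H(\e,\alpha),\qquad H(\e,\alpha)=\int_0^{\infty e^{\I\pi/4}}\frac{we^{-y}}{w-e^{\e y}}\dd y .
$$
We use this formula, with $w=2e^{-\I\alpha}\cos\alpha$, for all $\alpha\in J=[-1/4,5/4]$. For such $\alpha$ and for $y$ on the closed ray $\arg y=\pi/4$ we have $e^y\ne w$, and hence $|w-e^y|\ge c|e^y|\ge c$. So every derivative of $w/(w-e^y)$ in $y$ and $\alpha$ is bounded there. It follows that $H\in C^\infty([0,1]\times J)$, and
$$
H(0,\alpha)=\frac w{w-1}=2e^{\I\alpha}\cos\alpha .
$$

For a small $\e_0>0$ and $(\e,x)\in[0,\e_0]\times[0,\pi/3]$, the equation
$$
\alpha-\e\arg H(\e,\alpha)=x
$$
has a unique solution $\alpha=A(\e,x)\in J$. It is smooth, and $A=x+\e x+O(\e^2)$. Since $\Theta=-\beta\alpha-\pi/2+\arg H$, we see from \eqref{aj} that $\alpha_j=A(\e,x_j)$ whenever $\e$ is small and $x_j\le\pi/3$. Thus
\begin{equation}\label{Rj}
R_j(\beta)=\beta^{-1}e^{\beta\Lambda(\e,x_j)},\qquad\Lambda=\log(2\cos A)+\e\log|H(\e,A)| .
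\end{equation}
The function $\Lambda$ is smooth on $[0,\e_0]\times[0,\pi/3]$, and
$$
\Lambda=\log(2\cos x)+\e\Lambda_1(x)+O(\e^2),\qquad\Lambda_1(x)=\log(2\cos x)-x\tan x .
$$
Hence $R_j=2^{\beta+1}\beta^{-1}(\cos x_j)^\beta(1+O(\e+x_j^2))$. Together with the estimate $0\le e^{-\beta x^2/2}-(\cos x)^\beta\le C\beta x^4e^{-\beta x^2/2}$ on $[0,\pi/3]$, this gives $(i)$.

To prove $(ii)$, let $D=\e\partial_\e+x\partial_x$. Differentiation in $\beta$ acts on a function of $(\e,x_j)$ as $-\e D$. So \eqref{Rj} yields $R_j'/R_j=P(\e,x_j)$ and $R_j''/R_j'=Q(\e,x_j)$, where
$$
P=\Lambda-D\Lambda-\e,\qquad Q=P-\e\,\frac{DP}P .
$$
We have $P_0(x):=P(0,x)=\log(2\cos x)+x\tan x\ge\log2$. Thus $Q$ is smooth for small $\e\ge0$, and
$$
Q(0,x)=P_0(x),\qquad\partial_\e Q(0,x)=-1-x\Lambda_1'(x)-xP_0'(x)/P_0(x).
$$
The last expression is a smooth even function, so its derivative is $O(x)$. By Taylor's formula in $\e$,
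$$
\partial_xQ(\e,x)=\frac x{\cos^2x}+O(\e x+\e^2).
$$
This is positive for $\e\le x\le\pi/3$ when $\e$ is small enough. Since $\e<x_j<x_k\le\pi/3$, we get $(\log(R_k'/R_j'))'=Q(\e,x_k)-Q(\e,x_j)>0$.
\end{proof}

For rational $\beta$, the integral \eqref{rep} is an elementary function (cf.\ \cite{GS}). We combine this fact with Baker's theorem \cite[Theorem~2.2]{B}: a nonzero linear combination of logarithms of algebraic numbers with algebraic coefficients is transcendental.

\begin{lemma}\label{rational}
Assume {\rm(S)}. If $\beta>0$ is rational and not an integer, then $z_\beta(s)\notin2\pi\Z$ for $0<s<\pi$.
\end{lemma}

\begin{proof}
Write $\beta=n+r/q$ with integers $n\ge0$ and $0<r<q$. Suppose that $z_\beta(s)=2\pi M$ with $M\in\Z$. Put $\xi=w^{1/q}$ and $\ell_\zeta=\log(1-\zeta\xi)$, where $\zeta$ runs over the $q$th roots of unity. The numbers $\zeta\xi$ are not real, and partial fractions give
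$$
V:=\int_0^w\frac{u^{r/q-1}}{1-u}\dd u=\int_0^\xi\frac{qy^{r-1}}{1-y^q}\dd y=-\sum_\zeta\zeta^{-r}\ell_\zeta .
$$
By \eqref{rep}, $-\I z_\beta(s)=V-W(\xi)$, where $W(y)=\sum_{k=0}^ny^{r+kq}/(k+r/q)$. Hence
\begin{equation}\label{lin}
\sum_\zeta\zeta^{-r}\ell_\zeta-2\pi\I M=-W(\xi),\qquad
\sum_\zeta\zeta^{r}\,\overline{\ell_\zeta}+2\pi\I M=-W(\bar\xi).
\end{equation}
Moreover, since $|1-\xi^q|=1$,
\begin{equation}\label{lin2}
\sum_\zeta\ell_\zeta+\sum_\zeta\overline{\ell_\zeta}=0 .
\end{equation}

For $0<\varphi<\pi$, the argument of $(1-e^{\I\varphi})^{r/q-1}$ lies in $(0,\pi/2)$. Therefore
$$
\Re W(\xi)=\Re V=\int_0^s\Im(1-e^{\I\varphi})^{r/q-1}\dd\varphi>0 .
$$
So $W(\xi)\ne0$, and by \eqref{lin} and Baker's theorem $\xi$ is transcendental.

The numbers $X=1/\xi$ and $Y=1/\bar\xi$ satisfy $X^q+Y^q=2\Re(1/w)=1$. Thus $F=\overline{\Q}(X,Y)$ is the function field of the Fermat curve, and its transcendence degree is $1$. It contains $e^{\ell_\zeta}=(X-\zeta)/X$ and $e^{\overline{\ell_\zeta}}=(Y-\bar\zeta)/Y$.

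Suppose that $\sum a_\zeta\ell_\zeta+\sum b_\zeta\overline{\ell_\zeta}\in2\pi\I\Z$, where $a_\zeta,b_\zeta\in\Z$ and $b_1=0$. Then
$$
\prod_\zeta\Big(\frac{X-\zeta}X\Big)^{a_\zeta}\Big(\frac{Y-\bar\zeta}Y\Big)^{b_\zeta}=1
$$
identically on the curve. At the point $(\zeta,0)$ the function $Y$ has a simple zero and $X-\zeta$ has a zero of order $q$. Hence $qa_\zeta=\sum_\eta b_\eta$. In the same way, the point $(0,\bar\zeta)$ gives $qb_\zeta=\sum_\eta a_\eta$. So all $b_\zeta$ are equal to $b_1=0$, and then all $a_\zeta$ vanish.

It follows that the $2q$ numbers $2\pi\I$, $\ell_\zeta$ (all $\zeta$), and $\overline{\ell_\zeta}$ ($\zeta\ne1$) are linearly independent over $\Q$. By (S), the field generated over $F$ by $2\pi\I$ and all $\ell_\zeta$, $\overline{\ell_\zeta}$ has transcendence degree at least $2q$ over $\Q$. On the other hand, these $2q+1$ generators satisfy the three linear equations \eqref{lin}, \eqref{lin2} over $F$. The system has rank $3$, because $\zeta^r$ is not constant in $\zeta$. So the transcendence degree is at most $1+(2q+1-3)=2q-1$, a contradiction.
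\end{proof}

\subsection{Properties of the weighted averages}
The operator in the definition of $\tw_\beta^{\,g}$ has the multiplier $\Psi_\beta(kh)$, where
$$
\Psi_\beta(t)=\int_0^\infty(1-e^{\I tu})^\beta g(u)\dd u .
$$
This function is holomorphic in $\mathbb H=\{\Im t>0\}$ and jointly continuous for $\beta>0$, $t\in\overline{\mathbb H}$. It satisfies $|\Psi_\beta|\le2^\beta$ and $\Psi_\beta(-\bar t)=\overline{\Psi_\beta(t)}$. We put $\Psi_0=1$.

\begin{lemma}\label{weights}
If the weight $g$ has bounded support, then $\Psi_\beta$ has a positive zero for arbitrarily large values of $\beta$.
\end{lemma}

\begin{proof}
After a dilation, the right endpoint of the essential support of $g$ is $1$. Suppose that $\Psi_\beta$ has no positive zeros, and hence no zeros in $\R\setminus\{0\}$, for all $\beta\ge b$.

\emph{Step 1.} Let $t\in\overline{\mathbb H}$. By the binomial series and the Riemann--Lebesgue lemma, $\Psi_\beta(t)\to1$ as $t\to\infty$. Also, $\Psi_\beta(t)/(-\I t)^\beta\to\int u^\beta g(u)\dd u>0$ as $t\to0$. Both limits are locally uniform in $\beta$. The argument principle in a half-annulus now shows that the number of zeros of $\Psi_\beta$ in $\mathbb H$ is finite and is the same for all $\beta\ge b$.

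\emph{Step 2.} We claim that
\begin{equation}\label{root}
\limsup_{n\to\infty}|\Psi_n(t)|^{1/n}\le|1-e^{\I t}|,\qquad t\in\mathbb H .
\end{equation}
For an integer $n\ge b$, let $\Pi_n$ be the finite Blaschke product formed with the zeros of $\Psi_n$ in $\mathbb H$. The function $V_n=n^{-1}\log|\Psi_n/\Pi_n|$ is harmonic in $\mathbb H$, even in $\Re t$, and satisfies $n^{-1}\log|\Psi_n|\le V_n\le\log2$. Since $g\ge0$, we have $\Psi_n(\I y)^{1/n}\to1-e^{-y}$ for $y>0$.

By Harnack's inequality, any subsequence has a further subsequence along which $V_n$ converges locally uniformly to a harmonic function $V$. By Step~1 we may assume that the zeros also converge on the Riemann sphere. Then $n^{-1}\log|\Pi_n(\I y)|\to0$ for all but finitely many $y>0$. So the harmonic function $V(t)-\log|1-e^{\I t}|$ vanishes on the imaginary half-axis. By the reflection principle it is odd in $\Re t$. As it is also even, it is zero. This proves \eqref{root}.

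\emph{Step 3.} Fix $u_0\in(0,1)$. We show that $g=0$ almost everywhere near $u_0$, which will be a contradiction. Let $\kappa=\pi\min(u_0,1-u_0)$. Take $t_0\in\mathbb H$ and an irrational $\lambda>1$, and consider the strip
$$
\Omega=\{u_0+(x+\I y)/t_0:\ |x|<\kappa/2,\ y\in\R\}.
$$
Denote by $\Omega^+$ and $\Omega^-$ its parts above and below the real axis. We choose $t_0$ and $\lambda t_0$ so close to $2\pi$ that, for $t\in\{t_0,\lambda t_0\}$ and $\zeta\in\Omega$,
$$
\kappa<\Re(t\zeta)<2\pi-\kappa,\qquad0<\Re t<2\pi+\kappa,\qquad|1-e^{\I t}|<\sin\kappa .
$$
For these $t$, write $\xi=e^{\I t\zeta}$ and put
\begin{gather*}
S_t(\zeta)=\I t\xi\sum_{n=0}^\infty\frac{\Psi_n(t)}{(1-\xi)^{n+1}},\qquad
\Phi_t(\zeta)=\I t\xi\int_0^1\frac{g(u)\dd u}{e^{\I tu}-\xi},\\
\Phi(\zeta)=\int_0^1\frac{g(u)\dd u}{u-\zeta}.
\end{gather*}
Since $|1-\xi|\ge\sin\kappa$, the function $S_t$ is holomorphic in $\Omega$ by \eqref{root}. The difference $\Phi_t-\Phi$ is also holomorphic in $\Omega$. Indeed, its kernel is
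$$
\frac{\I t}{e^{\I t(u-\zeta)}-1}-\frac1{u-\zeta},
$$
and $|\Re(t(u-\zeta))|<2\pi$ for $u\in[0,1]$.

When $y\to-\infty$, we have $|\xi|\to\infty$, and summation of the geometric series gives $S_t=\Phi_t$. So this equality holds throughout $\Omega^-$. Hence $S_t-(\Phi_t-\Phi)$ is the holomorphic continuation of $\Phi$ from $\Omega^-$ to $\Omega$, and it is the same for both values of $t$. Therefore the function $S_t-\Phi_t$ on $\Omega^+$ is also the same for both values of $t$.

When $y\to+\infty$, we have $\xi\to0$, and $S_t-\Phi_t$ is a convergent power series in $\xi$ without constant term. If it were not identically zero, its modulus on the line $x=0$ would be asymptotic both to $c_1e^{-k_1y}$ and to $c_2e^{-k_2\lambda y}$, with $c_1,c_2>0$ and $k_1,k_2\in\N$. This is impossible, as $\lambda$ is irrational. Thus the continuation agrees with $\Phi$ in $\Omega^+$ as well. But $\Phi(u+\I\delta)-\Phi(u-\I\delta)\to2\pi\I g(u)$ almost everywhere as $\delta\to0+$. So $g=0$ almost everywhere near $u_0$.
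\end{proof}

\subsection{Properties of Fourier multipliers}
For a function $\lambda$ on $\R$, let $M_h[\lambda]$ be the operator that multiplies the $k$th Fourier coefficient by $\lambda(kh)$. Let $B(\R)$ be the Banach algebra of Fourier transforms of finite complex measures, with the total variation norm $\|\cdot\|_B$. This norm is invariant under dilations. We use two standard facts (see \cite[Ch.~7 and 6.4.2]{TB}). First,
\begin{equation}\label{mult}
\|M_h[\lambda]f\|_p\le\|\lambda\|_B\|f\|_p,\qquad h>0,\quad1\le p\le\infty .
\end{equation}
Second, by Beurling's inequality, for locally absolutely continuous $\lambda$,
\begin{equation}\label{beur}
\|\lambda\|_B\le C\big(\|\lambda\|_{L_2(\R)}+\|\lambda'\|_{L_2(\R)}\big).
\end{equation}
We also need a discrete form of \eqref{beur}. For a finitely supported sequence $\{\lambda_k\}$ and $0<\eta\le1$,
\begin{equation}\label{disc}
\Big\|\sum_k\lambda_ke_k\Big\|_1\le C\big(\eta^{1/2}\|\{\lambda_k\}\|_{\ell_2}+\eta^{-1/2}\|\{\lambda_{k+1}-\lambda_k\}\|_{\ell_2}\big).
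\end{equation}
To see this, apply the Cauchy--Schwarz inequality and Parseval's identity separately on $|x|\le\eta$ and on $\eta<|x|\le\pi$. On the second set, first multiply and divide the sum by $1-e^{\I x}$.

Fix an even function $v\in C^\infty(\R)$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. The next lemma is a version of Trigub's comparison argument that is uniform in $\beta$ and allows $\psi_\beta$ to have zeros.

\begin{lemma}\label{reduce}
For each $b>0$ there is $T=T(b)\ge2$ such that, with $\chi(t)=v(t/T)-v(t)$,
$$
\omega_\beta(f,h)_p\le C(b)\big(\tw_\beta(f,h)_p+\|M_h[\chi]f\|_p\big)
$$
for all $0<\beta\le b$, $1\le p\le\infty$, $f\in L_p(\T)$, and $h>0$.
\end{lemma}

\begin{proof}
For $0<\theta<1$ let $m_\theta(t)=(1-e^{\I\theta t})^\beta$. Then $\Delta_{\theta h}^\beta=M_h[m_\theta]$, $\|m_\theta\|_B\le2^{b+1}$, and
$$
m_\theta=\Big(\frac{vm_\theta}{\psi_\beta}+m_\theta\frac{1-v(\cdot/T)}{\psi_\beta}\Big)\psi_\beta+m_\theta\chi .
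$$
Each fraction is taken to be zero where its cutoff factor vanishes. By \eqref{mult}, it suffices to bound the two fractions in $B(\R)$.

Let $E(t)=e^{\I t/2}\sin(t/2)/(t/2)$. For $|t|\le2$ we have
\begin{equation}\label{near0}
m_\theta(t)=(-\I t)^\beta\theta^\beta E(\theta t)^\beta,\qquad
\psi_\beta(t)=(-\I t)^\beta\int_0^1u^\beta E(tu)^\beta\dd u .
\end{equation}
The last integral and its $t$-derivative are continuous in $(\beta,t)\in[0,b]\times[-2,2]$. The integral does not vanish there. This is clear if $\beta=0$ or $t=0$, and otherwise it follows from Lemma~\ref{spiral} and \eqref{sym}. So $\|vm_\theta/\psi_\beta\|_B\le C(b)$ by \eqref{beur}.

The binomial series shows that $r_\beta(t)=z_\beta(t)-t$ satisfies $\|r_\beta\|_B\le2^{b+2}$. By \eqref{beur}, the function $q(t)=(1-v(2t))/t$ belongs to $B(\R)$. For $|t|\ge T$,
$$
\psi_\beta(t)=1+T^{-1}q(t/T)r_\beta(t).
$$
If $T\ge2^{b+3}\|q\|_B$, then the right-hand side has an inverse in $B(\R)$ of norm at most $2$. This bounds the second fraction.
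\end{proof}

Note that $\chi$ is supported in $\Sigma=\{t:1\le|t|\le2T\}$. If we set $\psi_0=1$, then $\psi_\beta(t)$ is jointly continuous for $0\le\beta\le b$ and $t\ne0$, and
\begin{equation}\label{lip}
|\psi_\beta(t)|\le2^b,\qquad|\psi_\beta'(t)|\le2^{b+1}/|t| .
\end{equation}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{th1}]
If $\beta\notin\E$, then $\psi_\beta$ has no zeros in $\Sigma$ by Lemma~\ref{zeros} and \eqref{sym}. Hence $\chi/\psi_\beta\in B(\R)$ by \eqref{beur}, and $(i)$ follows from \eqref{mult} and Lemma~\ref{reduce}. Assertion $(ii)$ follows from Lemma~\ref{zeros}, since $\tw_\beta(e_n,h)_p=|\psi_\beta(|n|h)|$ and $\omega_\beta(e_n,h)_p>0$.

The monotonicity in $(iii)$ is a consequence of Lemma~\ref{branches}. If $\beta_{j,m}\le b$, then $j<b/2$ and $2\pi m\le\pi2^b$, so there are finitely many such pairs.

It remains to locate the first exceptional order. By \eqref{rep}, we have $z_n(s)=s-\I\sum_{k=1}^nw^k/k$ for $n\in\N$. In terms of $X=w+\bar w=w\bar w=2-2\cos s$, this gives
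\begin{align*}
z_4(s)&=s-\Big(1+\frac X6-\frac{X^2}6+\frac{X^3}4\Big)\sin s+\frac{\I X^3}{24}(8-3X),\\
z_5(s)&=s-\Big(1+\frac X6+\frac{X^2}{30}-\frac{7X^3}{20}+\frac{X^4}5\Big)\sin s\\
&\qquad-\frac{\I X^3}{120}(12X^2-45X+20).
\end{align*}
So $s_1(4)$ corresponds to $X=8/3$, and $R_1(4)=10\sqrt2/3-\arccos(-1/3)<2\pi$. The points $s_1(5)$ and $s_2(5)$ correspond to $X=(45\pm\sqrt{1065})/24$. The larger root gives $7.1<R_1(5)<7.2$. The smaller root is less than $1$, so $R_2(5)\le s_2(5)<\pi/3$. Thus $4<\beta_{1,1}<5<\min(\beta_{1,2},\beta_{2,1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
By Lemma~\ref{branches}, the number of pairs $(j,m)$ with $\beta_{j,m}\le b$ is exactly
$$
Z(b)=\sum_{1\le j<b/2}\Big\lfloor\frac{R_j(b)}{2\pi}\Big\rfloor .
$$
By \eqref{range}, only the terms with $x_j=(j-\frac12)\pi/b\le\pi/3$ contribute. Poisson's summation formula gives
$$
\sum_{j=1}^\infty e^{-bx_j^2/2}=\sqrt{\frac b{2\pi}}\,\big(1+O(e^{-2b})\big),\qquad\sum_{j=1}^\infty e^{-bx_j^2/4}=O(\sqrt b).
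$$
The terms of the first sum with $x_j>\pi/3$ add up to $O(e^{-cb})$. Hence, by Lemma~\ref{large}~$(i)$,
\begin{equation}\label{Z}
Z(b)=\frac{2^b}{\sqrt{2\pi^3b}}\big(1+O(1/b)\big).
\end{equation}

Different pairs might give the same order, and we must bound the number of such coincidences. We use Jarn\'ik's argument for lattice points on convex curves \cite{J}. Fix $j<k<b/2$. Let $\gamma_0<\dots<\gamma_n$ be the orders in $[b_0,b]$ at which both $R_j$ and $R_k$ belong to $2\pi\N$. The consecutive differences of the points $(R_j(\gamma_l),R_k(\gamma_l))/2\pi$ are vectors in $\N^2$. By \eqref{range}, Lemma~\ref{large}~$(ii)$, and Cauchy's mean value theorem, their slopes increase strictly. So these $n$ vectors are distinct, and the sum of all their coordinates is at least $cn^{3/2}$. This sum is at most $(R_j(b)+R_k(b))/2\pi\le2^b$. Thus $n=O(2^{2b/3})$.

Summing over $j$ and $k$, and adding $O(1)$ for the orders below $b_0$, we find that there are $O(b^22^{2b/3})$ triples $(\beta,j,k)$ with $\beta\le b$, $j<k$, and $R_j(\beta),R_k(\beta)\in2\pi\N$. An order that is counted $\nu$ times in $Z(b)$ produces $\binom\nu2\ge\nu-1$ such triples. Both assertions now follow from \eqref{Z} and Lemma~\ref{zeros}.
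\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
If $\beta=\beta_{j,m}$, then $z_\beta(s_j(\beta))=\pm2\pi m$. By Lemma~\ref{rational}, $\beta$ is either irrational or an integer. Integers are excluded by Trigub's result \cite[8.3.5]{TB} that $\psi_n(t)\ne0$ for $n\in\N$ and $t\in\R\setminus\{0\}$. It remains to apply Theorem~\ref{th1}~$(i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
All constants in this proof depend only on $b$. Write $d=d(\beta,h)$. Only the finitely many pairs with $\beta_{j,m}\le b+1$ can affect $d$.

The lower bound is trivial if $d=1$. If $d<1$, choose $j,m,n$ such that $d=|\beta-\beta_{j,m}|+|nh-t_{j,m}|$. Then $nh>\pi-1>\pi/3$, so $\omega_\beta(e_n,h)_p\ge1$. The function $\psi_\beta(t)$ is locally Lipschitz in $(\beta,t)\in(0,\infty)^2$, so $\tw_\beta(e_n,h)_p=|\psi_\beta(nh)|\le Cd$. Hence $K_p(\beta,h)\ge c/d$.

For the upper bound we may assume that $d>0$. Put
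$$
\rho(t)=\min\Big\{1,\ \min_{j,m}\big(|\beta-\beta_{j,m}|+\big||t|-t_{j,m}\big|\big)\Big\},
$$
so that $\rho(kh)\ge d$ for $k\in\Z$. The zeros of $(\beta,t)\mapsto\psi_\beta(t)$ are nondegenerate by Lemma~\ref{zeros}, and $[0,b]\times\Sigma$ is compact. Therefore $|\psi_\beta(t)|\ge c\rho(t)$ on $\Sigma$.

For $kh\in\Sigma$ let $\lambda_k=\chi(kh)/\psi_\beta(kh)$ and $a_k=1/\rho(kh)$, and put $\lambda_k=a_k=0$ for the other $k$. Then $|\lambda_k|\le Ca_k$. If both $kh$ and $(k+1)h$ lie in $\Sigma$, then $|\lambda_{k+1}-\lambda_k|\le Cha_ka_{k+1}$ by \eqref{lip}. If only one of these points lies in $\Sigma$, then $|\chi|\le Ch$ at that point. Since $a_k\le1/d$, in all cases
$$
|\lambda_{k+1}-\lambda_k|\le C\eta\,(a_k+a_{k+1}),\qquad\text{where}\quad\eta=\min(1,h/d).
$$
There are at most $4T/h$ points $kh$ in $\Sigma$. Considering each of the finitely many zeros separately, we get
$$
\sum_ka_k^2\le\frac Ch+C\sum_{l=0}^\infty\frac1{\max(d,lh)^2}\le C\Big(\frac1{d^2}+\frac1{hd}\Big)\le\frac C{\eta d^2}.
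$$
Now \eqref{disc} gives $\|\sum\lambda_ke_k\|_1\le C/d$. The function $M_h[\chi]f$ is the convolution of this polynomial with $M_h[\psi_\beta]f$. Thus $\|M_h[\chi]f\|_p\le Cd^{-1}\tw_\beta(f,h)_p$, and Lemma~\ref{reduce} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th5}]
Only the first inequality requires a proof. By Lemma~\ref{double} and compactness,
$$
\sigma(t):=|\psi_\beta(t)|^2+|\psi_\beta(t/2)|^2\ge c(b),\qquad0\le\beta\le b,\quad t\in\Sigma .
$$
We have
$$
\chi(t)=\frac{\chi(t)\overline{\psi_\beta(t)}}{\sigma(t)}\,\psi_\beta(t)+\frac{\chi(t)\overline{\psi_\beta(t/2)}}{\sigma(t)}\,\psi_\beta(t/2).
$$
By \eqref{beur} and \eqref{lip}, both fractions have norm at most $C(b)$ in $B(\R)$. So \eqref{mult} yields
$$
\|M_h[\chi]f\|_p\le C(b)\big(\tw_\beta(f,h)_p+\tw_\beta(f,h/2)_p\big),
$$
and we apply Lemma~\ref{reduce}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th6}]
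Since $\tw_\beta^{\,g}(e_n,t/n)_p=|\Psi_\beta(t)|$, assertion $(i)$ follows from Lemma~\ref{weights}.

Let $g(u)=e^{-u}$. Then $\tw_\beta^{\,g}\le C(\beta)\omega_\beta$ by \eqref{dil}. For $t=\I y$ with $y>0$, the substitution $x=e^{-yu}$ turns $\Psi_\beta(t)$ into Euler's beta integral. By analytic continuation and continuity,
$$
\Psi_\beta(t)=\frac{\Gamma(\beta+1)\Gamma(1+\zeta)}{\Gamma(\beta+1+\zeta)},\qquad\zeta=\frac\I t,\quad t\in\overline{\mathbb H}\setminus\{0\}.
$$
In particular, $\Psi_\beta(t)\ne0$ for real $t\ne0$.

The function $1/\Psi_\beta-1$ is holomorphic in $\zeta$ near $\zeta=0$ and vanishes at that point. So $(1-v)(1/\Psi_\beta-1)\in B(\R)$ by \eqref{beur}, and hence $(1-v)/\Psi_\beta\in B(\R)$. By Stirling's formula,
$$
\frac{\Gamma(\beta+1+\zeta)}{\zeta^\beta\,\Gamma(1+\zeta)}=1+O(|\zeta|^{-1}),\qquad\zeta\to\infty,\quad|\arg\zeta|\le\frac{3\pi}4 .
$$
By Cauchy's estimate, the derivative of the left-hand side is $O(|\zeta|^{-2})$ on the imaginary axis. Since $\zeta^{-\beta}=(-\I t)^\beta$, the function $(-\I t)^\beta/\Psi_\beta(t)$ is therefore Lipschitz on $[-2,2]$. By \eqref{near0} and \eqref{beur}, $\|vm_\theta/\Psi_\beta\|_B\le C(\beta)$ for $0<\theta<1$.

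Altogether, $\sup_{0<\theta<1}\|m_\theta/\Psi_\beta\|_B<\infty$, and \eqref{mult} gives $\omega_\beta(f,h)_p\le C(\beta)\tw_\beta^{\,g}(f,h)_p$.
\end{proof}

\end{document}
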